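# Local and total variation limit theorems for sum–max domains of attraction

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $(W_i,J_i)$ be i.i.d. copies of $(W,J)$, with arbitrary dependence between $W$ and $J$. Put $S_n=\sum_{i\le n}W_i$ and $M_n=\bigvee_{i\le n}J_i$. For scalar $W\ge0$ with stable index $\beta<1$ and scalar $J$, Hees and Scheffler [6, Theorems 3.5, 3.8, 3.12, 3.13] describe the weak limits of the normalized pair $(S_n,M_n)$ and characterize their domains of attraction.

**Previous results.** Chow and Teugels [2] treated $W=J$ and introduced the hybrid of characteristic function and distribution function used below. Silvestrov and Teugels [11] proved weak and functional limit theorems for triangular arrays with signed summands and a scalar maximum. Matsui, Mikosch and Wintenberger [9] treated regularly varying stationary sequences in $\mathbb R^d$ with $J=|W|$. All of these results concern weak convergence.

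Stronger modes of convergence are known for each component separately. For sums there are the theorems of Gnedenko, Prokhorov and Stone [12], and Griffin's local theorem for matrix normalization [5]. For multivariate maxima, Kaufmann and Reiss [8] characterized total variation convergence through exceedance processes, and Falk, Padoan and Rizzelli [4] gave sufficient conditions.

The joint local results I know concern $W=J$. Lattice estimates occur in the theory of random allocations (see [7]). As I recall it, the note [1] treats joint densities in the asymptotically independent case. I could not consult it, and claim no novelty for that case of Theorem 5.

**What is new.** We allow $W\in\mathbb R^d$ and $J\in\mathbb R^k$, with matrix normalization, all stable indices and Gaussian components.

- The domain of attraction condition is equivalent to a uniform joint **local limit theorem**. No smoothness, moment or arithmetic assumption is added (Theorem 2).
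- We give necessary and sufficient conditions for joint convergence in **total variation** (Theorem 3).
- We determine exactly the limit laws for which joint weak convergence and marginal total variation convergence force joint total variation convergence (Theorem 4).
- For $k=1$ we characterize convergence of conditional densities (Theorem 5).

These results go beyond [6] even in its own setting. The classification in Theorem 1 and the equivalence (a)⇔(b) in Theorem 2 extend [6] by established methods. The main new tool is a distribution-free bound for the characteristic function of $S_n$ conditioned on $M_n$ (Lemma 7).

## 2. Results

Maxima and inequalities between vectors are coordinatewise. A scalar $u$ also denotes the vector $(u,\dots,u)$. Put
$$D_n=A_nS_n-q_n,\qquad Y_n=T_n(M_n).$$
Here $A_n\in GL_d(\mathbb R)$, $q_n\in\mathbb R^d$, and $T_n$ acts coordinatewise by nondecreasing maps $T_{n,j}:\mathbb R\to[0,\infty)$.

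A weak limit $(D,Y)$ is *admissible* if $D$ is full, meaning not carried by an affine hyperplane, and $P(Y_j\le s)=e^{-1/s}$ for all $j$ and $s>0$. Throughout, $W$ is full and $A_n\to0$. Both properties are necessary for an admissible limit.

This covers affine normalization of maxima with any nondegenerate limiting margins $G_j$. Take
$$T_{n,j}(x)=n\wedge\bigl|\log G_j(b_{n,j}(x-c_{n,j}))\bigr|^{-1}.$$
Since $|\log G_j|^{-1}$ is a homeomorphism from $\{0<G_j<1\}$ onto $(0,\infty)$, this change affects neither weak nor total variation convergence.

Let $O=[0,\infty)^k\setminus\{0\}$ and $O_u=\{z\in O:\max_jz_j>u\}$. A *tail measure* is a measure $\eta(dw,dz)$ on $\mathbb R^d\times O$ with $\eta(z_j>s)=1/s$ for all $j$ and $s>0$. Put
$$\eta_n=nP\bigl((A_nW,T_nJ)\in\cdot\bigr).$$
We write $\eta_n\to\eta$ if the restrictions to $\mathbb R^d\times O_u$ converge weakly for every $u>0$. For $y\in(0,\infty)^k$ let
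$$g(\xi,y)=\int_{\{z\not\le y\}}e^{i\xi\cdot w}\,\eta(dw,dz),$$
and define $g_n$ from $\eta_n$ in the same way.

An infinitely divisible law $\mu$ is *operator stable with exponent* $\Lambda$ if, for each $t>0$, $\mu^{*t}$ is a translate of the image of $\mu$ under $t^\Lambda$. We write $\|\cdot\|$ for the total variation norm, and $\|\sigma\|_{\rm Kol}=\sup_y|\sigma([0,y])|$.

**Theorem 1 (limit laws).** The admissible limits are exactly the laws given by
$$E[e^{i\xi\cdot D};Y\le y]=\hat\mu(\xi)e^{-g(\xi,y)},\tag{1}$$
$$\eta=\int_0^\infty P\bigl((r^\Lambda V,r\Theta)\in\cdot\bigr)\,kr^{-2}\,dr,\tag{2}$$
where:

- $\mu$ is full and operator stable, with exponent $\Lambda$ and Lévy measure $\nu$;
- $(V,\Theta)$ is a random vector in $\mathbb R^d\times[0,1]^k$ with $\sum_j\Theta_j=1$ and $E\Theta_j=1/k$;
- the $w$-marginal of $\eta$ is at most $\nu$ on $\mathbb R^d\setminus\{0\}$.

The vectors $D$ and $Y$ are independent if and only if $V=0$ a.s. Moreover,
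$$P(D\in dx,Y\in dy)=dx\,Q(x)(dy)$$
for a measure-valued function $Q$ that is bounded and continuous in $\|\cdot\|$.

Fix such a limit $(D,Y)$, and fix $w_0\in\operatorname{supp}W$. Let $H$ be the closed group generated by $\operatorname{supp}W-w_0$. It is an invertible linear image of some $\mathbb R^a\times\mathbb Z^{d-a}$, and $S_n\in H_n:=nw_0+H$. Normalize its Haar measure $\lambda_H$ so that the mass of large balls is asymptotic to their volume. Define the measures
$$L_n^f(x)=|\det A_n|^{-1}E[f(S_n-x);\,Y_n\in\cdot\,].$$
We say that *the local limit theorem holds in a norm* $\|\cdot\|_*$ if
$$\sup_{x\in H_n}\bigl\|L_n^f(x)-\lambda_H(f)\,Q(A_nx-q_n)\bigr\|_*\to0\quad\text{for all }f\in C_c(\mathbb R^d).\tag{3}$$

**Theorem 2 (weak attraction is local).** The following are equivalent.

(a) $(D_n,Y_n)\Rightarrow(D,Y)$.

(b) $D_n\Rightarrow\mu$ and $\eta_n\to\eta$.

(c) The local limit theorem holds in $\|\cdot\|_{\rm Kol}$.

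In the setting of [6], (b) restates the condition given there. If, for example, $W$ is integer valued with span one and $A_n=a_n>0$, then (c) says
$$\sup_{x\in\mathbb Z,\ y>0}\Bigl|a_n^{-1}P(S_n=x,\,Y_n\le y)-\partial_tP(D\le t,\,Y\le y)\big|_{t=a_nx-q_n}\Bigr|\to0 .$$

For total variation, define complex measures on $[u,\infty)^k$ by
$$\kappa^u(\xi)(F)=\int_{\mathbb R^d\times O_u}e^{i\xi\cdot w}\,1_F(z\vee u)\,\eta(dw,dz),$$
and define $\kappa_n^u(\xi)$ from $\eta_n$. Consider the condition
$$D_n\Rightarrow\mu,\quad\text{and}\quad\|\kappa_n^u(\xi)-\kappa^u(\xi)\|\to0\ \text{ for all }u>0,\ \xi\in\mathbb R^d.\tag{T}$$
For $k=1$ its second part says that, in total variation on every $(u,\infty)$,
$$nE[e^{i\xi\cdot A_nW};T_nJ\in dz]\to E[e^{i\xi\cdot z^\Lambda V}]\,z^{-2}dz.$$
Call $W$ *spread out* if some $S_m$ has a nonzero absolutely continuous component.

**Theorem 3 (strong attraction).**

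(i) The local limit theorem holds in $\|\cdot\|$ if and only if (T) holds.

(ii) $(D_n,Y_n)\to(D,Y)$ in total variation if and only if (T) holds and $W$ is spread out.

**Theorem 4 (when the margins suffice).**

(i) Suppose $V$ is a.s. a function of $\Theta$. If $(D_n,Y_n)\Rightarrow(D,Y)$ and each of $D_n$, $Y_n$ converges in total variation, then so does the pair.

(ii) Otherwise there are $(W,J)$ and normalizations such that $D_n\overset d=D$ and $Y_n\overset d=Y$ for every $n$, and the pair converges to $(D,Y)$ weakly but not in total variation.

Case (i) includes asymptotic independence. It also includes scalar $W=J$: then $\eta$ has monotone support and an atomless $z$-marginal, so $w$ is a.e. a function of $z$.

For the last result let $k=1$ and $y_n\to y\in(0,\infty)$. Suppose $T_nJ$ has no atoms in a neighbourhood of $y$. Let $K_n(z,\cdot)$ be a conditional law of $A_nW$ given $T_nJ=z$. Let $R_n$ be the law of $A_nS_{n-1}-q_n$ given $T_nM_{n-1}\le y_n$. Conditioning on the index of the maximum gives $K_n(y_n,\cdot)*R_n$ as the corresponding version of the law of $D_n$ given $Y_n=y_n$.

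**Theorem 5 (conditional densities).** In this situation, suppose $(D_n,Y_n)\Rightarrow(D,Y)$ and some $S_m$ has a bounded density. Then the density of $D_n$ given $Y_n=y_n$ converges uniformly to that of $D$ given $Y=y$ if and only if $K_n(y_n,\cdot)$ converges weakly to the law of $y^\Lambda V$.

## 3. Weak convergence and classification

We use two classical facts; see [10].

**(F1)** Suppose $X_n\Rightarrow X$ and $B_nX_n+c_n\Rightarrow X'$, with $X,X'$ full and $B_n$ invertible. Then $(B_n,c_n)$ is relatively compact in $GL_d\times\mathbb R^d$, and each limit point satisfies $BX+c\overset d=X'$.

**(F2)** Suppose $D_n\Rightarrow\mu$ with $\mu$ full. Then $A_n\to0$, and $\mu$ is infinitely divisible and absolutely continuous. Also $nEf(A_nW)\to\int f\,d\nu$ for bounded continuous $f$ vanishing near $0$. If $m/n\to t>0$, then $A_nS_m-(m/n)q_n\Rightarrow\mu^{*t}$.

Write
$$\phi(t)=Ee^{it\cdot W},\qquad \Phi_n(\xi)=E[e^{i\xi\cdot D_n};Y_n\in\cdot\,],\qquad\Phi(\xi)=E[e^{i\xi\cdot D};Y\in\cdot\,].$$

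**Lemma 6.** $(D_n,Y_n)$ has an admissible limit if and only if $D_n\Rightarrow\mu$ for a full $\mu$ and $\eta_n\to\eta$ for a tail measure $\eta$. The limit satisfies (1) and determines $\eta$.

*Proof.* Either condition gives $\eta_n(z_j>s)\to1/s$. Thus $g_n(\cdot,y)$ is uniformly bounded for fixed $y$. Since $\phi(A_n^\top\xi)\to1$, we have, locally uniformly in $\xi$,
$$\Phi_n(\xi)([0,y])=e^{-i\xi\cdot q_n}\Bigl(\phi(A_n^\top\xi)-\frac{g_n(\xi,y)}n\Bigr)^n=\hat\mu(\xi)e^{-g_n(\xi,y)}+o(1).\tag{4}$$

If $\eta_n\to\eta$, then $g_n\to g$. The sequence $(D_n,Y_n)$ is tight and every limit point satisfies (1), which determines the law.

Conversely, suppose the pair converges. As $\hat\mu$ has no zeros, $e^{-g_n(\cdot,y)}$ converges locally uniformly to a nonvanishing function. Each $g_n(\cdot,y)$ is continuous, and is real at $0$. So it converges locally uniformly to a continuous function $g(\cdot,y)$.

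By Lévy's continuity theorem and the marginal tail limits, the restrictions of $\eta_n$ to $\mathbb R^d\times O_u$ are tight on $\mathbb R^d\times[0,\infty)^k$. A limit point $\eta^{(u)}$ charges no hyperplane $z_j=s>0$. It is therefore carried by $\mathbb R^d\times O_u$ and satisfies
$$\int e^{i\xi\cdot w}1_{\{z\le y\}}\,d\eta^{(u)}=g(\xi,y\wedge u)-g(\xi,y).$$
This determines $\eta^{(u)}$ from the limit law. These measures are consistent in $u$ and define $\eta$. ∎

**Proof of Theorem 1, except for the existence of $Q$.**

*Necessity.* Let $\mu,\eta$ be as in Lemma 6. For bounded continuous $f\ge0$ vanishing near $0$, (F2) gives
$$\int_{\{z\in O_u\}}f(w)\,d\eta\le\int f\,d\nu.$$
Letting $u\downarrow0$ proves the domination.

Fix $t>0$ and put $m=\lfloor nt\rfloor$. By (F1) and (F2), along a subsequence $A_nA_m^{-1}\to B\in GL_d$, and $\mu^{*t}$ is a translate of the image $B\mu$. The events $\{T_{n,j}J_j>y_j\}$ and $\{T_{m,j}J_j>y_j/t\}$ are nested, and both have probability $(1+o(1))/(ny_j)$. Hence
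$$\tfrac mn\, g_n(\xi,y)=g_m\bigl((A_nA_m^{-1})^\top\xi,\,y/t\bigr)+o(1),$$
and so
$$t\,g(\xi,y)=g(B^\top\xi,y/t).\tag{5}$$

We now use Sharpe's group argument (see [10]). The pairs $(t,B)$ that satisfy (5) and for which $\mu^{*t}$ is a translate of $B\mu$ form a closed subgroup of $(0,\infty)\times GL_d$. It projects onto $(0,\infty)$. This Lie group has countably many components, so the projection has nonzero differential. Thus the group contains a one-parameter subgroup $(t,t^\Lambda)$.

By (5), the image of $\eta$ under $(w,z)\mapsto(t^\Lambda w,tz)$ is $t\eta$. In the coordinates
$$r=\sum_jz_j,\qquad\theta=z/r,\qquad v=r^{-\Lambda}w,$$
this map changes only $r$. Hence $\eta=r^{-2}dr\,\sigma(dv,d\theta)$. The marginal conditions give $\int\theta_j\,d\sigma=1$, so $\sigma$ has mass $k$. This is (2).

*Sufficiency.* Let $\eta$ be any tail measure whose $w$-marginal $\nu_1$ off $0$ is at most $\nu$. Take a Poisson process $(w_i,z_i)$ with intensity $\eta$, and put $Y=\bigvee_i z_i$. Form the Lévy–Itô compensated sum of the $w_i$. Add an independent infinitely divisible vector with Lévy measure $\nu-\nu_1$, chosen so that the total $D$ has law $\mu$.

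The points with $z_i\not\le y$ contribute an independent compound Poisson summand, with characteristic function $e^{g(\xi,y)-g(0,y)}$. There are no such points with probability $e^{-g(0,y)}$. This proves (1).

If $\eta$ has the form (2), take $(W,J)=(D,Y)$, $A_n=n^{-\Lambda}$ and $T_n(x)=x^+/n$. By (1) and (5), $(D_n,Y_n)\overset d=(D,Y)$ for suitable $q_n$.

Finally, independence in (1) means that $g$ does not depend on $\xi$, which is equivalent to $V=0$ a.s. ∎

## 4. Two Fourier estimates

The complex measures on $[u,\infty)^k$ form a commutative Banach algebra $\mathcal A_u$. The product of $\sigma$ and $\sigma'$ is the image of $\sigma\otimes\sigma'$ under $\vee$, and the unit is $\delta_u$. For $y\ge u$, the functionals $\sigma\mapsto\sigma([u,y])$ are multiplicative contractions, and together they determine $\sigma$.

**Lemma 7.** For every law of $(W,J)$, every $n$ and every $t$,
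$$\bigl\|E[e^{it\cdot S_n};M_n\in\cdot\,]\bigr\|\le(k+1)\Bigl(1-\frac{1-|\phi(t)|}{2k+1}\Bigr)^n.$$

*Proof.* On an enlarged space, each coordinate of $J$ is a nondecreasing function of a uniform variable. Taking images does not increase total variation. So we may assume that $J$ has uniform margins on $[0,1]$.

Put $s=(1-|\phi(t)|)/(2k+1)$ and $u=1-s$, and let
$$\sigma=E[e^{it\cdot W};J\vee u\in\cdot\,].$$
Its atom at $u$ has modulus at most $|\phi(t)|+ks$, and its variation elsewhere is at most $ks$. Thus $\|\sigma\|\le1-s$.

On $(u,\infty)^k$ the measure in the lemma agrees with $\sigma^n\in\mathcal A_u$, so its variation there is at most $(1-s)^n$. Its variation elsewhere is at most $P(\min_jM_{n,j}\le u)\le k(1-s)^n$. ∎

The next estimate concerns sums alone and is of a standard kind; compare [5].

**Lemma 8.** Suppose $D_n\Rightarrow\mu$ with $\mu$ full. Then $|A_n^{-1}|$ grows at most polynomially, and there are $c,\gamma,\delta>0$ such that
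$$n\bigl(1-|\phi(A_n^\top\xi)|\bigr)\ge c|\xi|^\gamma\quad\text{whenever }|\xi|\ge1,\ |A_n^\top\xi|\le\delta.$$

*Proof.* By (F1), (F2) and a subsequence argument, there is $C\ge2$ with $|A_mA_n^{-1}|\le C$ for $n/2\le m\le n$. Iteration gives
$$|A_mA_n^{-1}|\le C(n/m)^\rho\qquad(m\le n),$$
where $\rho=\log_2C$. Taking $m=1$ proves the first claim.

On $1\le|\zeta|\le C$ we have $|\phi(A_m^\top\zeta)|^m\to|\hat\mu(\zeta)|<1$ uniformly. So there are $m_0\ge1$ and $c_0>0$ such that $m(1-|\phi(A_m^\top\zeta)|)\ge c_0$ for these $\zeta$ and all $m\ge m_0$. Choose $\delta$ so that $|(A_m^\top)^{-1}t|<1$ for $|t|\le\delta$ and $m\le m_0$.

Given $\xi$ as in the statement, put $t=A_n^\top\xi$. Let $m\le n$ be the first index for which $\zeta=(A_m^\top)^{-1}t$ has $|\zeta|\ge1$. Then $m>m_0$, and minimality gives $|\zeta|\le C$. Hence $|\xi|\le C^2(n/m)^\rho$, and
$$n(1-|\phi(t)|)\ge c_0\,n/m\ge c_0(|\xi|/C^2)^{1/\rho}.\qquad∎$$

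Together the two lemmas give, with new constants,
$$\|\Phi_n(\xi)\|\le Ce^{-c|\xi|^\gamma}\qquad(|A_n^\top\xi|\le\delta).\tag{6}$$

Apply (6) to $(W,J)=(D,Y)$, for which $\Phi_n=\Phi$. Letting $n\to\infty$ gives such a bound for $\|\Phi(\xi)\|$ on all of $\mathbb R^d$. Since $\Phi$ is norm continuous, the Bochner integral
$$Q(x)=(2\pi)^{-d}\int e^{-i\xi\cdot x}\Phi(\xi)\,d\xi$$
is bounded and norm continuous. By Fourier inversion, $Q(x)(F)$ is the continuous density of $P(D\in dx,Y\in F)$. This completes the proof of Theorem 1.

## 5. The local limit theorem

**Proposition 9.** For either norm $\|\cdot\|_*\in\{\|\cdot\|_{\rm Kol},\|\cdot\|\}$, (3) is equivalent to
$$\|\Phi_n(\xi)-\Phi(\xi)\|_*\to0\quad\text{for every }\xi.\tag{7}$$

*Proof that (7) implies (3).* Taking total masses gives $D_n\Rightarrow\mu$, so (6) applies. Following Stone's smoothing method, first take a Schwartz function $f$ whose transform $\hat f(t)=\int e^{-it\cdot x}f(x)\,dx$ has compact support. Then
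$$L_n^f(x)=\frac1{(2\pi)^d|\det A_n|}\int\hat f(t)\,E[e^{it\cdot(S_n-x)};Y_n\in\cdot\,]\,dt.$$
For $x\in H_n$, the expectation is periodic under the discrete group
$$H^\perp=\{\tau:\tau\cdot H\subset2\pi\mathbb Z\}=\{\tau:|\phi(\tau)|=1\}.$$

Decrease $\delta$ so that the $\delta$-balls about the points of $H^\perp$ are disjoint. On the part of $\operatorname{supp}\hat f$ outside these balls, $|\phi|$ is bounded away from $1$. By Lemma 7 and the polynomial growth of $|\det A_n|^{-1}$, that part contributes $o(1)$. Inside the balls substitute $t=\tau+A_n^\top\xi$. Uniformly in $x\in H_n$,
$$L_n^f(x)=\frac1{(2\pi)^d}\int_{|A_n^\top\xi|\le\delta}\ \sum_{\tau\in H^\perp}\hat f(\tau+A_n^\top\xi)\,e^{-i\xi\cdot(A_nx-q_n)}\Phi_n(\xi)\,d\xi+o(1).$$
The sum is uniformly bounded. It tends to $\sum_\tau\hat f(\tau)$, which equals $\lambda_H(f)$ by Poisson summation. Now (6), (7) and dominated convergence give the limit in (3) for this $f$.

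Choose such an $f\ge0$ with $f\ge1$ on the ball of radius $\sqrt d$. It follows that $P(S_n\in I)\le C|\det A_n|$ for every unit cube $I$. Therefore, for any measurable $f$,
$$\sup_{x\in H_n}\|L_n^f(x)\|+|\lambda_H(f)|\le C'\sup_w(1+|w|)^{d+1}|f(w)|.$$
Functions with smooth compactly supported transform are dense in Schwartz space. They therefore approximate every $C_c$ function in this weighted norm, and (3) follows.

*Proof that (3) implies (7).* Take $f,h\in C_c$ with $f\ge0$ and $\lambda_H(f)=1$, and translate $\lambda_H$ to $H_n$. Since $A_n\to0$ and $h$ is uniformly continuous,
$$E[h(D_n);Y_n\in\cdot\,]=\int_{H_n}h(A_nx-q_n)\,L_n^f(x)\,|\det A_n|\,\lambda_H(dx)+o(1).$$
By (3) we may replace $L_n^f(x)$ by $Q(A_nx-q_n)$. The result is a Riemann approximation to $\int h(x)Q(x)\,dx$ with mesh tending to zero. Hence
$$E[h(D_n);Y_n\in\cdot\,]\to E[h(D);Y\in\cdot\,]\quad\text{in }\|\cdot\|_*.$$
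In particular $D_n\Rightarrow D$. Tightness extends the convergence to all bounded continuous $h$, which gives (7). ∎

**Proof of Theorem 2.** Lemma 6 gives (a)⇔(b).

Condition (7) in $\|\cdot\|_{\rm Kol}$ gives tightness and identifies every limit point by (1), so it implies (a). Conversely, assume (a). Write $e^{i\xi\cdot x}$ as a linear combination of bounded continuous functions $h\ge0$. The distribution functions $E[h(D_n);Y_n\le y]$ converge to continuous limits, hence uniformly by Pólya's theorem. So (a) is equivalent to (7) in $\|\cdot\|_{\rm Kol}$, and Proposition 9 finishes the proof. ∎

## 6. Total variation

Fix $u$ and $\xi$, and define in $\mathcal A_u$
$$\Delta_n=\kappa_n^u(\xi)-g_n(\xi,u)\delta_u,\qquad\Delta=\kappa^u(\xi)-g(\xi,u)\delta_u.$$
For $y\ge u$ we have $\Delta_n([u,y])=-g_n(\xi,y)$, and likewise for $\Delta$.

**Lemma 10.** For any measures $\eta_n\to\eta$, we have $\|e^{\Delta_n}-e^\Delta\|\to0$ if and only if $\|\kappa_n^u(\xi)-\kappa^u(\xi)\|\to0$.

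*Proof.* The second condition is equivalent to $\Delta_n\to\Delta$, so it implies the first.

Conversely, suppose $e^{\Delta_n-\Delta}\to\delta_u$. The logarithm series gives $\Xi_n\to0$ with $e^{\Xi_n}=e^{\Delta_n-\Delta}$. Applying the multiplicative functionals yields
$$(\Xi_n-\Delta_n+\Delta)([u,y])\in2\pi i\mathbb Z\qquad(y\ge u).$$
The Pólya argument used above gives $g_n(\xi,y)\to g(\xi,y)$ uniformly in $y\ge u$. So the displayed quantity tends to zero uniformly, and it vanishes identically for large $n$. Thus $\Delta_n-\Delta=\Xi_n\to0$. ∎

**Proof of Theorem 3(i).** Let $\Phi_n^u$ and $\Phi^u$ be the images of $\Phi_n$ and $\Phi$ under $y\mapsto y\vee u$. Whenever $D_n\Rightarrow\mu$ and $\eta_n(z\in O_u)$ is bounded, we have in $\mathcal A_u$
$$\Phi_n^u(\xi)=e^{-i\xi\cdot q_n}\bigl(\phi(A_n^\top\xi)\delta_u+\Delta_n/n\bigr)^n=\hat\mu(\xi)e^{\Delta_n}+o(1).\tag{8}$$
Comparing distribution functions in (1) also gives $\Phi^u(\xi)=\hat\mu(\xi)e^\Delta$.

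Under (T), it follows that $\Phi_n^u\to\Phi^u$ in norm. The map $y\mapsto y\vee u$ does not alter these measures on $(u,\infty)^k$, so
$$\limsup_n\|\Phi_n(\xi)-\Phi(\xi)\|\le2P(\min_jY_j\le u)\le2ke^{-1/u}.$$
Letting $u\downarrow0$ gives (7) in total variation.

Conversely, (7) implies weak convergence, and hence $\eta_n\to\eta$. Since $\hat\mu$ has no zeros, (8) and Lemma 10 give (T). Proposition 9 completes the proof. ∎

**Proof of Theorem 3(ii).** Total variation convergence implies (7), hence (T). It also forces $W$ to be spread out, because $\mu$ is absolutely continuous.

Now assume (T) and that $W$ is spread out, so $H=\mathbb R^d$. Let $Z$ be independent of the sample, with density $f(-\,\cdot)$ for some $f\in C_c$. The pair $(D_n+A_nZ,Y_n)$ has the measure-valued density
$$Q_n(x)=L_n^f\bigl(A_n^{-1}(x+q_n)\bigr).$$
By (i), $\|Q_n(x)-Q(x)\|\to0$. Both $\|Q_n\|$ and $\|Q\|$ integrate to one, so Scheffé's argument gives $\int\|Q_n-Q\|\,dx\to0$.

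It remains to remove $Z$. By exchangeability, $M_n$ differs from $\bigvee_{m<i\le n}J_i$ with probability at most $km/n$. The sum $S_m$ is independent of the observations after time $m$. So for each $x\in\mathbb R^d$,
$$\|P_{(S_n+x,M_n)}-P_{(S_n,M_n)}\|\le4km/n+\|P_{S_m+x}-P_{S_m}\|.\tag{9}$$

The last term tends to zero as $m\to\infty$, by the following classical Bernoulli-part argument. The law of some $S_\ell$ dominates a positive multiple of Lebesgue measure on a ball. For small $x$ it therefore dominates $\sigma*(\delta_0+\delta_x)/2$ for a nonzero measure $\sigma\ge0$. Thus $S_{N\ell}\overset d=X+xB$, where $K\sim{\rm Bin}(N,\|\sigma\|)$ and, given $(X,K)$, the variable $B$ is ${\rm Bin}(K,1/2)$. This binomial law is within $O((K+1)^{-1/2})$ of its shift by one. Monotonicity in $m$ proves the claim for small $x$, and the triangle inequality extends it to all $x$.

In (9) let $n\to\infty$ and then $m\to\infty$. The left side tends to zero for every $x$. Integrating it against the law of $Z$ finishes the proof. ∎

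**Corollary.** Suppose $W$ is spread out and $D_n$ has a full Gaussian limit. Then for every real $J$, with no assumption on its law or its dependence on $W$,
$$\|P_{(S_n,M_n)}-P_{S_n}\otimes P_{M_n}\|\to0.$$

*Proof.* On an enlarged space, $J$ is a nondecreasing function of a unit Fréchet variable. So we may assume $J$ is unit Fréchet and take $T_nJ=J/n$. Then $nP(T_nJ\in dz)=z^{-2}e^{-1/(nz)}dz$. By (F2), $nP(|A_nW|>\varepsilon)\to0$ for every $\varepsilon>0$. Hence (T) holds with $V=0$, and the pair converges in total variation to a product law. ∎

## 7. Proof of Theorem 4

**(i)** Total variation convergence of $D_n$ shows that $W$ is spread out. Total variation convergence of $Y_n$, with (8) and Lemma 10 at $\xi=0$, gives $\kappa_n^s(0)\to\kappa^s(0)$ in norm for every $s>0$.

Fix $u$, $\xi$ and $\varepsilon>0$. By assumption, $w$ is $\eta$-a.e. a function of $z$. Choose a Lipschitz function $G$ with $|G|\le1$, and then $s<u$ small, so that
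$$\int_{\{z\in O_u\}}\bigl|e^{i\xi\cdot w}-G(z\vee s)\bigr|\,d\eta<\varepsilon.$$
Since $\eta_n\to\eta$, the same bound holds for $\eta_n$ when $n$ is large.

Thus $\kappa_n^u(\xi)$ is within $\varepsilon$ of the image of $G1_{O_u}\kappa_n^s(0)$ under $z\mapsto z\vee u$, and the same is true of the limit measures. Hence
$$\limsup_n\|\kappa_n^u(\xi)-\kappa^u(\xi)\|\le2\varepsilon.$$
So (T) holds, and Theorem 3(ii) applies.

**(ii)** We encode the randomness of $V$ in the fine structure of $J$. Write $(V,\Theta)\overset d=(v(\Theta,U),\Theta)$, where $U$ is uniform on $[0,1)$ and independent of $\Theta$. Take Poisson points $(r_i,\theta_i,a_i)$ with intensity
$$\Pi=kr^{-2}dr\,P_\Theta(d\theta)\,da.$$
Construct $(D,Y)$ as in Section 3 from the points $(r_i^\Lambda v(\theta_i,a_i),r_i\theta_i)$.

Put $\psi(r,a)=r$ for $r<1$, and
$$\psi(r,a)=\Bigl(\frac{1-a}j+\frac a{j+1}\Bigr)^{-1}\quad\text{for }r\in[j,j+1),\ j=1,2,\dots$$
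The map $\psi$ sends $r^{-2}dr\,da$ to $r^{-2}dr$ and preserves the integer part of $r$. When $r\ge1$, its value determines $a$.

Let
$$W=D,\qquad J=\bigvee_i\psi(r_i,a_i)\theta_i.$$
Then $J\overset d=Y$ and $|J-Y|_\infty\le1$. With the normalizations of Section 3, we get $D_n\overset d=D$, $Y_n\overset d=Y$ and joint weak convergence.

By the Poisson computation in Section 3, $(D_n,Y_n)$ satisfies (1) with $\eta$ replaced by $\tilde\eta_n$, the image of $\Pi$ under
$$(r,\theta,a)\mapsto\bigl(r^\Lambda v(\theta,a),\ r^{(n)}\theta\bigr),\qquad r^{(n)}=\psi(nr,a)/n.$$
The measures $\tilde\eta_n$ and $\eta$ have the same $z$-marginal. Also $\tilde\eta_n\to\eta$, because $|r^{(n)}-r|\le1/n$. If the pair converged in total variation, Lemma 10 would give
$$\|\tilde\kappa_n^s(\xi)-\kappa^s(\xi)\|\to0\quad\text{for all }s,\xi,\tag{10}$$
where $\tilde\kappa_n^s$ is formed from $\tilde\eta_n$. We show that (10) fails.

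Let $b=\eta(z\in O_1)$. Under $\eta$, the conditional law of $w$ given $z$ is nondegenerate on a subset of $O_1$ of positive measure. The characteristic function of a nondegenerate law has modulus less than one Lebesgue-a.e. By Fubini's theorem, there are therefore $\xi$ and $\varepsilon>0$ with
$$|\kappa^s(\xi)|(O_1)\le b-3\varepsilon\quad\text{for all }s<1.$$

On the other hand, a point $z=r^{(n)}\theta\in O_1$ determines $r^{(n)}$, $\theta$ and $a$, and it has $r\ge1$. So
$$G_n(z)=\exp\bigl(-i\xi\cdot(r^{(n)})^\Lambda v(\theta,a)\bigr)$$
is a well-defined function of modulus one on $O_1$. Dominated convergence with respect to $\Pi$ gives
$$\int_{\{z\in O_1\}}G_n(z)e^{i\xi\cdot w}\,d\tilde\eta_n\to b.$$

Choose $s<1$ so that the points of $O_1$ with some coordinate in $(0,s]$ have mass less than $\varepsilon$. Every other $z\in O_1$ is recovered from $z\vee s$ by replacing the coordinates equal to $s$ with zero. Testing $\tilde\kappa_n^s(\xi)$ against $G_n$ composed with this recovery map yields
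$$\liminf_n|\tilde\kappa_n^s(\xi)|(O_1)\ge b-2\varepsilon.$$
This contradicts (10). ∎

## 8. Proof of Theorem 5

Differentiating (1) in $y$ shows that $D$ given $Y=y$ has characteristic function
$$\hat R(\xi)\,Ee^{i\xi\cdot y^\Lambda V},\qquad\text{where }\hat R(\xi)=\hat\mu(\xi)e^{1/y-g(\xi,y)}\ne0.$$
Put $\chi_n(t)=E[e^{it\cdot W};T_nJ\le y_n]$. Then $|\chi_n-\phi|\le C/n$, and as in (4),
$$\hat R_n(\xi)=e^{-i\xi\cdot q_n}\bigl(\chi_n(A_n^\top\xi)/\chi_n(0)\bigr)^{n-1}\to\hat R(\xi).$$

This convergence also holds in $L^1(\mathbb R^d)$. On $|A_n^\top\xi|\le\delta$, we have
$$|\hat R_n(\xi)|\le C\exp\bigl(-n(1-|\phi(A_n^\top\xi)|)\bigr),$$
so Lemma 8 supplies an integrable bound.

Since $S_m$ has a density, $\sup_{|t|>\delta}|\chi_n(t)|\le1-\varepsilon$ for some $\varepsilon>0$ and all large $n$. Also, $\chi_n^m$ is the transform of a measure dominated by $P_{S_m}$, so $\int|\chi_n|^{2m}\,dt$ is bounded by Plancherel's theorem. The region $|A_n^\top\xi|>\delta$ therefore contributes at most
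$$C|\det A_n|^{-1}(1-\varepsilon)^{n-1-2m}\to0.$$

If $K_n(y_n,\cdot)$ converges weakly to the law of $y^\Lambda V$, the characteristic functions of $K_n(y_n,\cdot)*R_n$ thus converge in $L^1$. Hence the densities converge uniformly.

Conversely, convergence of the densities implies convergence of these characteristic functions. Dividing by $\hat R_n\to\hat R\ne0$ and applying Lévy's continuity theorem [3] gives the convergence of $K_n(y_n,\cdot)$. ∎
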